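\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{{\rm E}}
\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\Po}{{\rm Po}}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\Lv}{{\cal L}}
\newcommand{\one}{{\bf 1}}
\newcommand{\lr}{\leftrightarrow}

\title{The critical window of the high-order phase transition in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the critical window for the $s$-th-order connected components of the random $r$-uniform hypergraph $H^r(n,p)$, for all fixed $1\le s<r$. Let $N=\binom ns$ and $m=\binom rs-1$, and let $L_j$ be the number of $s$-sets in the $j$-th largest component. We define a threshold $p_c$ and prove the following for $p=(1+\epsilon)p_c$ with $\epsilon\to0$. If $\epsilon^3N\to-\infty$, then with high probability $L_1=(2m+o(1))\epsilon^{-2}\ln(|\epsilon|^3N)$. If $\epsilon^3N$ converges, then the sequence $m^{1/3}N^{-2/3}(L_1,L_2,\ldots)$ has the limit found by Aldous for critical random graphs. If $\epsilon^3N\to\infty$, then with high probability
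$$L_1=(2+o(1))\frac{\epsilon N}{m}\quad\mbox{and}\quad L_2=(2m+o(1))\epsilon^{-2}\ln(\epsilon^3N).$$
For $s\ge3$ we also compute the second term of $p_c$. It follows that the conjecture of Cooley, Kang, and Koch on the critical window is true for $s\le3$ and false for $s\ge4$. The window always has the conjectured width, but for $s\geq 4$ it is not at the conjectured place.
\end{abstract}

\section{Introduction}
Erd\H{o}s and R\'enyi \cite{ER} discovered in 1960 that a random graph acquires a giant component when its average degree passes $1$. The fine structure of this transition in $G(n,p)$, with $p=\frac{1+\epsilon}n$ and $\epsilon\to0$, was found by Bollob\'as \cite{Bo} and {\L}uczak \cite{Lu}. When $\epsilon^3n\to-\infty$, the largest components have about $2\epsilon^{-2}\ln(|\epsilon|^3n)$ vertices. When $\epsilon^3n\to\infty$, one component has about $2\epsilon n$ vertices and the next ones have about $2\epsilon^{-2}\ln(\epsilon^3n)$. The range in between is the {\em critical window}. Let $W$ be a standard Brownian motion, let $W^\lambda(u)=W(u)+\lambda u-u^2/2$, and let $\gamma_1(\lambda)\ge\gamma_2(\lambda)\ge\cdots$ be the lengths of the excursions of $W^\lambda$ above its running minimum. Aldous \cite{Al} proved that if $\epsilon n^{1/3}\to\lambda$, then the component sizes divided by $n^{2/3}$ converge to these lengths.

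Let $H^r(n,p)$ be the hypergraph on $[n]$ that contains every $r$-set independently with probability $p$. For the usual connection between vertices, its phase transition was located by Schmidt-Pruzan and Shamir \cite{SS} and studied more closely by Karo\'nski and {\L}uczak \cite{KL}. Bollob\'as and Riordan \cite{BR} treated the critical window and the whole range above it.

We consider connections of higher order. Fix $1\le s<r$. Following Lu and Peng \cite{LP}, we call an $s$-subset of $[n]$ a {\em stop}. Join two stops whenever some edge contains both. The components of the resulting graph are the {\em $s$-th-order connected components}, or simply the components. Let $L_1\ge L_2\ge\cdots$ be their numbers of stops, and put
$$N=\binom ns,\qquad m=\binom rs-1,\qquad D=\binom{n-s}{r-s},\qquad \hat p=\frac1{m\binom n{r-s}}.$$
Lu and Peng \cite{LP} showed that, for a constant $\epsilon>0$, all components have size $O(\ln n)$ at $p=(1-\epsilon)\hat p$, while at $p=(1+\epsilon)\hat p$ there is a unique giant component, whose size they computed. The threshold was found independently by Cooley, Kang, and Person \cite{CKP}. Dhara and Kang \cite{DK} recently studied the same range in random simplicial complexes.

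The best supercritical result for $\epsilon\to0$ is due to Cooley, Kang, and Koch \cite{CKK1,CKK2}. They assume that $\epsilon^3n^s\to\infty$ and that $\epsilon^2n^{1-\eta}\to\infty$ for some constant $\eta>0$. They prove that $L_1=O(\epsilon^{-2}\ln n)$ at $p=(1-\epsilon)\hat p$, and that $L_1=(2+o(1))\epsilon N/m$ and $L_2=o(\epsilon N)$ at $p=(1+\epsilon)\hat p$. In \cite[Section 5.1]{CKK2} they conjectured that the first assumption suffices, and that at $p=(1+cn^{-s/3})\hat p$, with $c$ a constant, both $L_1$ and $L_2$ are of order $n^{2s/3}$. On the subcritical side, Cooley, Fang, Del Giudice, and Kang \cite{CFDK} gave a formula for $L_j$, including a second-order term, at $p=(1-\epsilon)/(mD)$ when $\epsilon^4n^s\to\infty$ and $\epsilon^2n^{r-s}/\ln n\to\infty$.

All limits below are for $n\to\infty$ with $r$ and $s$ fixed, and implicit constants may depend on $r$ and $s$. We write w.h.p.\ (with high probability) if the probability of an event tends to $1$, and $X=O_P(f)$ if $X/f$ is bounded in probability. Let $\chi$ be the expected size of the component of a given stop. It increases continuously from $1$ to $N$ with $p$. Let $p_*$ be the point where $\chi$ equals $\chi_*:=N^{1/3}/\ln n$, and define
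$$p_c=(1+1/\chi_*)\,p_*.$$
Our main result covers every sequence $\epsilon\to0$.

\begin{theorem}\label{main}
Fix $1\le s<r$ and let $p=(1+\epsilon)p_c$, where $\epsilon=\epsilon(n)\to0$. The $s$-th-order connected components of $H^r(n,p)$ behave as follows.
\begin{description}
\item[1. Subcritical phase:] If $\epsilon^3N\to-\infty$, then for each fixed $j\ge1$, w.h.p.
$$L_j=(2m+o(1))\,\epsilon^{-2}\ln(|\epsilon|^3N).$$
\item[2. Critical phase:] If $\epsilon m^{-2/3}N^{1/3}\to\lambda\in\mathbb R$, then
$$m^{1/3}N^{-2/3}(L_1,L_2,\ldots)\longrightarrow(\gamma_1(\lambda),\gamma_2(\lambda),\ldots)$$
in distribution in $\ell^2$.
\item[3. Supercritical phase:] If $\epsilon^3N\to\infty$, then for each fixed $j\ge2$, w.h.p.
$$L_1=(2+o(1))\frac{\epsilon N}m\quad\mbox{and}\quad L_j=(2m+o(1))\,\epsilon^{-2}\ln(\epsilon^3N).$$
\end{description}
\end{theorem}

The next theorem locates $p_c$.

\begin{theorem}\label{shift}
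If $s\le2$, then $mDp_c=1+o(N^{-1/3})$. If $s\ge3$ and $b=r-s$, then $mDp_c=1+(a+o(1))/n$, where
$$a=b^2-\frac{b^2(m-s)^2}{(s+1)m^2}+\frac{sb^3(m+1)}{m(m-b)}+\frac{sb^4}{2(m-b)^2}+\frac{sb^2}{2m^2}\one_{b\ge2}>0.$$
\end{theorem}

For example, $a=\frac{s(4s-3)}{2(s-1)^2}$ when $r=s+1$. Note that $mD\hat p=1-s(r-s)/n+O(n^{-2})$. Thus $N^{1/3}(\hat p/p_c-1)$ converges for $s\le3$ and tends to $-\infty$ for $s\ge4$, and the two theorems give the following.

\begin{corollary}
The conjecture of Cooley, Kang, and Koch holds for $s\le3$, with the orders of magnitude inside the window understood in probability. It fails for all $r>s\ge4$. In that case, for any $p=(1+o(1/n))\hat p$, w.h.p.
$$L_1=\left(\frac{2m(s-3)}{(a+sb)^2}+o(1)\right)n^2\ln n=o(n^{2s/3}).$$
\end{corollary}

For the same reason, $1/(mD)$ lies below the window when $s\ge4$. The hypotheses quoted above from the arXiv version of \cite{CFDK} allow $\epsilon=o(1/n)$ when $s\ge5$ and $r-s\ge3$, and our theorems show that this part of the range has to be excluded there. For $s\ge4$ we have no closed formula for $p_c$ that is accurate to within the width of the window.

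Our method is to expose the edges in two rounds. The first round stops slightly below the threshold, and we call its components {\em blobs}. Passing through barely subcritical blobs is the approach of Bhamidi, Broutin, Sen, and Wang \cite{BBSW}, and of Blanc-Renaudie, Broutin, and Nachmias \cite{BBN}, who obtained the critical limit for the hypercube in this way. Defining a threshold through $\chi$ goes back to Borgs, Chayes, van der Hofstad, Slade, and Spencer \cite{BCHSS}; see also \cite{HN}. The key step here is Lemma \ref{l:loss}. It gives the expected size of the blob of {\em any} stop after {\em any} well spread family of stops has been deleted. A version of the bounded degree lemma of \cite{CKP} shows that the explored family is well spread. We can then search the hypergraph blob by blob, and read all three phases from one random walk, as in \cite{Al,BR,NP}. Errors of relative order $1/n$, which for $s\geq 3$ would spoil a stop-by-stop search, are harmless for this walk.

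Section 2 contains the estimates on blobs. Theorem \ref{main} is proved in Section 3 and Theorem \ref{shift} in Section 4.

\section{The expected size of a component}
Put $\rho=1/(mD)$. Let $H_t$ contain $\Po(\rho t)$ copies of each $r$-set, independently, and call an $r$-set {\em open} if it has a copy. The open $r$-sets form $H^r(n,p)$ with $p=1-e^{-\rho t}\le\rho t$. We always assume $t\le\sqrt{r/s}$, so that $dt/dp=(1+O(1/n))mD$.

Let $\C(y)$ be the component of the stop $y$, write $x\lr y$ if $x\in\C(y)$, and let $\tau(x,y)=\Pr(x\lr y)$. The matrix $\tau$ is symmetric with row sums $\chi=\chi(t)$. An $r$-set {\em touches} a family $A$ of stops if it contains a member of $A$. For $y\notin A$, let $\C^A(y)$ be the component of $y$ after all edges touching $A$ are deleted, and let $\chi^A(y)=\E|\C^A(y)|$. Paths have distinct stops and distinct edges. We often use the van den Berg--Kesten (BK) inequality \cite{BK}: the probability that several increasing events occur on disjoint sets of open $r$-sets is at most the product of their probabilities.

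Define $P(x,x)=0$ and, for $x\neq y$, let $P(x,y)$ be $\rho$ times the number of $r$-sets containing $x\cup y$. Define $G(x,y)=n^{-|x\setminus y|}$. Then $P$ is symmetric with row sums $1$, and its entries are $O(1/n)$ and $O(G(x,y))$. The row sums of $G$ are $O(1)$. The number of $r$-sets that contain $x$ and touch $A\setminus\{x\}$ is at most $\rho^{-1}(P\one_A)(x)$. For a set $U$ of vertices with $1\le|U|\le s$, we have
\begin{equation}\label{eq:P}
\sum_{v\supseteq U}P(x,v)\le\begin{cases}s/r&\mbox{if }U\subseteq x,\\ O(n^{-|U\setminus x|})&\mbox{otherwise.}\end{cases}
\end{equation}
Indeed, in the first case the sum equals $\big(\binom{r-|U|}{s-|U|}-1\big)/m$. Finally, we set
$$\beta=\frac1n+\frac{\chi^3}N.$$

\begin{lemma}\label{l:tau}
Let $K$ be $\tau$ or $\tau P$. Then
\begin{enumerate}
\item $K(x,y)=O(G(x,y)+\chi/N)$ for all $x$ and $y$.
\item $\sum_{v:\,v\cap x\ne\emptyset}K(x,v)=O(1+\chi/n)$. If $x\cap y=\emptyset$, then $K(x,y)=(1+O(1/n+1/\chi))\chi/N$.
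\end{enumerate}
Moreover, any fixed product of the matrices $P$ and $\tau$, with at least one factor $P$ and at most three factors $\tau$, has all entries $O(\beta)$.
\end{lemma}
\begin{proof}
For $U\subseteq x$, let $f(U)=\sum_{v\supseteq U}\tau(x,v)$ and $f_1(U)=\sum_{v\supseteq U}(\tau P)(x,v)$. Both equal $\chi$ for $U=\emptyset$. Considering the last edge of a path gives $\tau(x,v)\le\one_{x=v}+t(\tau P)(x,v)$. Together with \eqref{eq:P}, this shows that for $U\ne\emptyset$,
$$f(U)\le1+tf_1(U),\qquad f_1(U)\le\frac srf(U)+O\Big(\sum_{U'\subsetneq U}n^{|U'|-|U|}f(U')\Big).$$
Since $ts/r\le\sqrt{s/r}<1$, induction on $|U|$ shows that $f(U)$ and $f_1(U)$ are $O(1+\chi n^{-|U|})$. By symmetry, $K(x,y)$ takes the same value at all $\binom{n-s}{s-|U|}$ stops $y$ with $x\cap y=U$. Items 1 and 2 follow.

In a product, replace each $\tau$ by the bound in item 1 and expand. The term containing only $P$ and $G$ has entries $O(1/n)$. Every other term contains a constant matrix and has entries $O(\chi^3/N)$.
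\end{proof}

The next three lemmas adapt the tree-graph and differential inequalities of Aizenman and Newman \cite{AN} to hypergraphs. The lower bound in \eqref{eq:M2} uses an argument of Durrett and Nguyen \cite{DN}. Let $M_k=\E|\C(y)|^k$ and $\psi(h)=\E e^{h|\C(y)|}-1$.

\begin{lemma}\label{l:mom}
There is a constant $c_0>0$ such that $\psi(h)\le2\chi h$ for $0\le h\le c_0\chi^{-2}$. Also,
\begin{equation}\label{eq:M2}
mt(\chi')^2/\chi\le M_2\le(1+(m-1)t)\chi^3.
\end{equation}
\end{lemma}
\begin{proof}
Let $k\ge2$ and $v_1,\ldots,v_k\in\C(y)$. In the bipartite incidence graph of stops and open $r$-sets, take a spanning tree of the component, rooted at $y$. Consider the last common ancestor of the $v_i$. If it is a stop $u$, then the indices split into two nonempty groups that are joined to $u$ disjointly. If it is an edge $F$ with parent $u$, then they are distributed among the $m$ other stops of $F$, and not all go to the same one. The BK inequality gives
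$$M_k\le\chi\Big(\frac12\sum_{i=1}^{k-1}\binom kiM_iM_{k-i}+\frac tm\sum_{f}\prod_{i=1}^mM_{|f^{-1}(i)|}\Big),$$
where $f$ runs over the non-constant maps $[k]\to[m]$. For $k=2$ this is the upper bound in \eqref{eq:M2}. Multiplying by $h^k/k!$ and summing, we get
$$\psi\le\chi\Big(h+\frac{\psi^2}2+\frac tm\big((1+\psi)^m-1-m\psi\big)\Big).$$
The right side is $\chi(h+O(\psi^2))$ when $\psi\le1$. So if $c_0$ is small, $\psi(h)=2\chi h$ is impossible for $0<h\le c_0\chi^{-2}$. As $\psi(h)<2\chi h$ for small $h>0$, the first claim follows by continuity.

Let $k$ now be the number of edges in the component of $y$, counted with multiplicity. Let $\partial$ be $\rho$ times the number of $r$-sets touching $\C(y)$, so that $\partial\le|\C(y)|/m$. As a function of $t$, the probability of a given component with given edges is proportional to $t^ke^{-t\partial}$. Put $Z=k/t-\partial$. Differentiation gives $\chi'=\E(|\C(y)|Z)$ and $\E Z=0$, and a second differentiation gives $\E Z^2=\E k/t^2=\E\partial/t\le\chi/(mt)$. Now apply the Cauchy--Schwarz inequality.
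\end{proof}

\begin{lemma}\label{l:two}
For every family $A$ and all stops $y\notin A$, $z$, and $z'$, we have
\begin{align}
\chi-\chi^A(y)&\le mt\chi\,(\tau P\one_A)(y),\label{eq:off}\\
\E\big(|\C(z)|\one_{z\lr z'}\big)&\le\chi\one_{z=z'}+(m+1)t\chi\,(\tau P\tau)(z,z').\label{eq:three}
\end{align}
\end{lemma}
\begin{proof}
Let $v\in\C(y)\setminus\C^A(y)$. A path from $y$ to $v$ has a first edge $F$ touching $A$. It enters $F$ at a stop $u\notin A$ and leaves at one of the $m$ other stops, say $u'$. The events $y\lr u$, $F$ is open, and $u'\lr v$ occur disjointly. Summing over $v$, $u'$, $F$, and $u$ gives \eqref{eq:off}.

Let $z\ne z'$ and $v$ lie in one component. Take a path from $z$ to $z'$, and a shortest path from $v$ to a stop $w$ contained in some edge $F$ of the first path. Let the first path enter $F$ at $u$ and leave it at $u'$. The events $z\lr u$, $F$ is open, $u'\lr z'$, and $w\lr v$ occur disjointly. Summing gives \eqref{eq:three}.
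\end{proof}

We will apply \eqref{eq:three} together with the following bound. For any list $z_1,z_2,\ldots$ of stops outside $A$,
\begin{equation}\label{eq:union}
\Big|\bigcup_i\C^A(z_i)\Big|\ge\sum_i|\C^A(z_i)|-\sum_{i\ne j}|\C^A(z_i)|\one_{z_j\in\C^A(z_i)}.
\end{equation}
By monotonicity, \eqref{eq:three} bounds the expectation of each subtracted term.

Let $g(F)$ be the expected increase of $|\C(y)|$ when the $r$-set $F$ is added to $H_t$. Given $\C(y)=B$, the $r$-sets not touching $B$ keep their original distribution. If $F$ touches $B$, the stops gained form the union of $\C^B(z)$ over the stops $z\notin B$ of $F$. Hence
\begin{equation}\label{eq:g}
\chi'=\rho\sum_Fg(F)\quad\mbox{and}\quad g(F)\le m\chi\sum_{u\subset F}\tau(y,u).
\end{equation}

\begin{lemma}\label{l:ode}
We have $(1-O(\beta))\chi^2\le\chi'\le\chi^2$.
\end{lemma}
\begin{proof}
The upper bound is immediate from \eqref{eq:g}. Condition on $\C(y)=B$, and suppose $F$ contains exactly one stop $x$ of $B$. By \eqref{eq:off}--\eqref{eq:union} and Lemma \ref{l:tau}, the expected gain from $F$ is at least
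$$m\chi-O(\chi)\Big(\beta+\sum_{z\subset F,\,z\ne x}(\tau P\one_B)(z)\Big).$$
For each $x\in B$, at most $\rho^{-1}(P\one_B)(x)$ of the $D$ sets $F\supset x$ contain a second stop of $B$. With $K=P+P\tau P$, we obtain
$$\chi'\ge(1-O(\beta))\chi^2-O(\chi)\,\E\sum_{x,x'\in\C(y)}K(x,x').$$
The last expectation does not depend on $y$. Averaging over $y$ and using \eqref{eq:three} and Lemma \ref{l:tau}, we see that it equals
$$\frac1N\sum_{x,x'}K(x,x')\E\big(|\C(x)|\one_{x\lr x'}\big)=O(\chi)\max_x(K+K\tau P\tau)(x,x)=O(\beta\chi).\qedhere$$
\end{proof}

Let $t_*$ and $t_c$ correspond to $p_*$ and $p_c$. While $\chi\le\chi_*$, we have $\beta=o(1)$, so $1/\chi$ decreases at rate $1-o(1)$. In particular $t_*=1+o(1)<\sqrt{r/s}$. Integrating $dt=(1+O(\beta))\chi^{-2}d\chi$, we get for $t\le t_*$,
$$t_*-t=\frac{1+O(1/n)}{\chi(t)}-\frac1{\chi_*}+O\Big(\frac{\chi_*^2}N\Big).$$
Here $\chi_*^2/N=o(N^{-1/3})$. Taking $t=0$ gives $t_*=1+O(1/n+1/\chi_*)$, and so $t_c-t_*=(1+O(1/n))t_*/\chi_*=1/\chi_*+o(N^{-1/3})$. Therefore
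\begin{equation}\label{eq:tc}
t_c-t=\frac{1+O(1/n)}{\chi(t)}+o(N^{-1/3})\qquad\mbox{uniformly for }0\le t\le t_*.
\end{equation}

\section{Proof of the main theorem}
\subsection{The blob search}
Let $t$ correspond to $p=(1+\epsilon)p_c$, so that $t=t_c+(1+o(1))\epsilon$. Set
$$\delta=\max\{|\epsilon|,N^{-1/3}\}\quad\mbox{and}\quad\alpha=\max\{\sqrt\delta,(\ln n)^{-2}\}.$$
Both tend to $0$. Choose $t_0$ with $\chi(t_0)=\alpha/\delta$. The {\em blobs} are the components of $H_{t_0}$. In this section, $\C$, $\tau$, $\chi$, $\beta$, $\psi$, $M_k$, and $g$ always refer to $H_{t_0}$. We have
$$\chi\to\infty,\qquad\chi\le N^{1/3}/\ln^2n,\qquad\beta+\delta+\frac{\ln n}n=o(\alpha).$$
Thus $t_0\le t_*$ and $t_0=1+o(1)$. Write $H_t=H_{t_0}\cup H'$, where $H'$ is an independent copy of $H_q$ with $q=t-t_0$. By \eqref{eq:tc},
\begin{equation}\label{eq:q}
q\chi=1+\epsilon\chi+o(\alpha).
\end{equation}
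By Lemma \ref{l:mom} and the union bound, w.h.p.
\begin{equation}\label{eq:blob}
\mbox{every blob has size }O(\chi^2\ln n)=o(\chi N^{1/3})=o(\chi\delta^2N).
\end{equation}

The search keeps a family $\D$ of {\em dead} stops and a queue $\Lv$ of {\em live} stops, both empty at the start. All other stops are {\em neutral}.
\begin{tabbing}
mm\=mm\=mm\=\kill
{\bf Algorithm} Blob search:\\
\>{\bf for} $i=1,\ldots,N$\\
\>\>If $\Lv=\emptyset$, pick a uniformly random neutral stop (a {\em root})\\
\>\>\>and put its blob into $\Lv$.\\
\>\>Set $A_i=\D\cup\Lv$ and let $x$ be the first stop of $\Lv$.\\
\>\>Reveal the edges of $H'$ that contain $x$ and do not touch $\D$.\\
\>\>Add the blobs of all neutral stops of these edges to $\Lv$,\\
\>\>\>and let $X_i$ be the number of stops so added.\\
\>\>Move $x$ from $\Lv$ to $\D$.\\
\>{\bf end for}\\
{\bf end algorithm}
\end{tabbing}
The search finds the components of $H_t$ in size-biased order and spends one step on each stop. Let $\F_i$ be its history up to the moment when $A_i$ is set. The family $A_i$ is a union of blobs. Given $\F_i$, the edges of $H_{t_0}$ not touching $A_i$ and the edges of $H'$ not touching $\D$ have their original distribution. The blob of a neutral stop $z$ is $\C^{A_i}(z)$.

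Define $\xi_i=(X_i-1)/\chi$ and $Y_i=\xi_1+\cdots+\xi_i$. Suppose a component is explored in steps $i_0+1,\ldots,i_1$ and the blob of its root has size $R$. After step $i$ in this range,
\begin{equation}\label{eq:queue}
|\Lv|=R+\chi(Y_i-Y_{i_0}).
\end{equation}
Hence $Y_{i_1}=Y_{i_0}-R/\chi$, and {\em whenever a component ends, $Y$ is at a strict new minimum}.

For a family $A$ of stops, let $d_A(U)$ be the number of its members containing $U$. We say $A$ is {\em spread} if
$$d_A(U)\le C_0(\ln n+|A|n^{-|U|})\quad\mbox{for all }U\subset[n]\mbox{ with }|U|\le s,$$
where $C_0=C_0(r,s)$ is a large constant. The following is our version of the bounded degree lemma of \cite{CKP}.

\begin{lemma}\label{l:spread}
W.h.p.\ the family $A=\D\cup\Lv$ is spread as long as $|A|\le N/2$.
\end{lemma}
\begin{proof}
Reveal each blob by an ordinary breadth-first search. The whole process is then a sequence of moves. A move picks a root, or it reveals the remaining edges of $H_{t_0}$ at one stop $x\in A$, or it does so for $H'$. Stops are added to $A$ as soon as they are seen. Each stop is used at most once in each kind of move.

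Fix $U\ne\emptyset$, and let $\zeta$ be the increase of $d_A(U)$ in a move. For the three kinds of move, the conditional mean of $\zeta$ is at most
$$\mu=O(n^{-|U|}),\qquad\mu=t_0\sum_{v\supseteq U}P(x,v),\qquad\mu=q\sum_{v\supseteq U}P(x,v),$$
respectively. In the first case $\zeta\in\{0,1\}$. In the others, $\zeta$ is dominated by a sum of independent Poisson variables with weights at most $m$ and total mean $\mu$. So in all cases $\E e^{h\zeta}\le e^{\kappa h\mu}$ conditionally, where $\kappa=(e^{hm}-1)/(hm)$. Fix $h>0$ so small that $\kappa\sqrt{s/r}<1$.

Now $\exp(h(d_A(U)-\kappa\sum\mu))$ is a supermartingale. With probability at least $1-n^{-2s}$ it never exceeds $n^{2s}$. By \eqref{eq:P} and the union bound, w.h.p.\ we have at all these times and for all $U$,
$$d_A(U)\le\kappa t\frac srd_A(U)+O\Big(\ln n+\sum_{U'\subsetneq U}n^{|U'|-|U|}d_A(U')\Big).$$
Since $d_A(\emptyset)=|A|$, the lemma follows by induction on $|U|$.
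\end{proof}

From now on $T$ is a constant, and error terms are uniform for fixed $T$.

\begin{lemma}\label{l:loss}
If $A$ is spread and $|A|\le T\delta N$, then for every $y\notin A$,
$$\chi^A(y)=\chi\Big(1-\frac{m\chi|A|}N+o(\alpha)\Big).$$
\end{lemma}
\begin{proof}
Note that $\chi|A|/N=O(\alpha)$. Let $z$ be any stop. Since $A$ is spread, only $O(\ln n+|A|/n)=o(\delta N)$ members of $A$ intersect $z$, and
$$\sum_{w\in A\setminus\{z\}}G(z,w)=O\Big(\sum_{j=1}^sn^{-j}(\ln n+|A|n^{j-s})\Big)=O\Big(\frac{\ln n}n+\delta\Big)=o(\alpha).$$
Apply item 2 of Lemma \ref{l:tau} to the members of $A$ disjoint from $z$, and item 1 to the other members different from $z$. Also use $\tau(z,z)=1$ and $(\tau P)(z,z)=O(\beta)$. We find that at every stop,
\begin{equation}\label{eq:pot}
P\one_A=o(\alpha),\qquad\tau P\one_A=\frac{\chi|A|}N+o(\alpha),\qquad\tau\one_A\le\one_A+O(\alpha).
\end{equation}
The lower bound on $\chi^A(y)$ now follows from \eqref{eq:off}.

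For the upper bound, let $J_v$ be the number of open $r$-sets that touch $A$ and whose removal destroys a connection between $y$ and $v$. If $J_v\ge1$, then $v\in\C(y)\setminus\C^A(y)$. Thus
\begin{equation}\label{eq:bonf}
\chi-\chi^A(y)\ge\sum_v\E J_v-\sum_v\E\binom{J_v}2.
\end{equation}

Whether $F$ is pivotal for $y\lr v$ is independent of whether $F$ is open. The odds that $F$ is open are $e^{\rho t_0}-1\ge\rho t_0$. So the first sum in \eqref{eq:bonf} is at least $t_0\rho\sum g(F)$, taken over the $F$ touching $A$. By \eqref{eq:g} and Lemma \ref{l:tau},
$$\rho\sum_{F:\,F\cap y\ne\emptyset}g(F)=O\big(\chi(1+\chi/n)\big)=o(\chi^2).$$
By symmetry, $g$ is constant on the $r$-sets disjoint from $y$. Lemma \ref{l:ode} shows that $\rho g(F)=(1+o(1))\chi^2/\binom nr$ for each of them. By \eqref{eq:pot}, every $w\in A$ disjoint from $y$ lies in $(1-o(1))D$ such $r$-sets that contain no other member of $A$. Since $D/\binom nr=(m+1)/N$, we get
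\begin{equation}\label{eq:J1}
\sum_v\E J_v\ge(m+1)\frac{\chi^2|A|}N-o(\alpha\chi).
\end{equation}

For the second sum, define $Q$ as we defined $P$, but count only $r$-sets touching $A$ and multiply by $t_0$. Any two $r$-sets counted by $J_v$ lie on a common path from $y$ to $v$. Cutting the path at these two edges and using the BK inequality gives
$$\sum_v\E\binom{J_v}2\le\chi\,(\tau Q\tau Q\one)(y).$$
We have $Q\le t_0P$ and $Q\one\le t_0(\one_A+mP\one_A)$. By \eqref{eq:pot}, $\tau Q\one\le t_0\one_A+O(\alpha)$. Using this twice and recalling $y\notin A$, we get
$$(\tau Q\tau Q\one)(y)\le t_0^2(\tau P\one_A)(y)+O(\alpha)(\tau Q\one)(y)=\frac{\chi|A|}N+o(\alpha).$$
Together with \eqref{eq:bonf} and \eqref{eq:J1}, this completes the proof.
\end{proof}

\begin{lemma}\label{l:step}
There is a constant $C$ such that, for every history,
\begin{equation}\label{eq:mom}
\E(\xi_i^2\mid\F_i)\le m+o(1),\qquad\E(|\xi_i|^k\mid\F_i)\le C^kk!\,\chi^{k-2}\quad(k\ge2).
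\end{equation}
If $A\subseteq A_i$ is spread and $|A|\le T\delta N$, then
\begin{equation}\label{eq:drift}
\E(\xi_i\mid\F_i)\le\epsilon-\frac{m|A|}N+o(\delta).
\end{equation}
If moreover $A=A_i$, then \eqref{eq:drift} holds with equality and $\E(\xi_i^2\mid\F_i)=m+o(1)$.
\end{lemma}
\begin{proof}
All expectations involving $X_i$ are conditional on $\F_i$. The number of edges revealed in step $i$ is dominated by $\Po(q/m)$, and each has at most $m$ neutral stops. Reveal their blobs one at a time. Each adds a number of stops dominated by an independent copy of $|\C(y)|$. So $X_i$ is dominated by a variable $X^*$ with
$$\E e^{hX^*}=\exp\Big(\frac qm\big((1+\psi(h))^m-1\big)\Big).$$
We have $\E X^*=q\chi$. Lemmas \ref{l:mom} and \ref{l:ode} give $M_2=(m+o(1))\chi^3$, and so
$$\E(X^*)^2=qM_2+O(\chi)=(m+o(1))\chi^2.$$
At $h=c_0\chi^{-2}$ we have $\E e^{hX^*}-1=O(\chi^{-2})$, which gives $\E(X^*)^k=O(k!\,c_0^{-k}\chi^{2k-2})$. This proves \eqref{eq:mom}. Also $\E X_i\le q\max_{z\notin A}\chi^A(z)$, so \eqref{eq:drift} follows from \eqref{eq:q} and Lemma \ref{l:loss}.

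Now let $A=A_i$. By \eqref{eq:pot}, there are $(1-o(\alpha))D$ $r$-sets that contain $x$ and no other member of $A$. List the stops other than $x$ in all copies of these $r$-sets in $H'$, and apply \eqref{eq:union}. The first sum has mean at least $(1-o(\alpha))q\min_{z\notin A}\chi^A(z)$. In the second sum, by \eqref{eq:three} and Lemma \ref{l:tau}, pairs from the same copy contribute $O(q\chi\beta)$ to the mean. Pairs from different copies contribute at most
$$q^2\sum_{z,z'}P(x,z)P(x,z')\,O(\chi)(\one_{z=z'}+\beta)=O(q^2\chi\beta).$$
Both are $o(\alpha)$, so equality holds in \eqref{eq:drift}. Finally, couple the variables so that $X_i\le X^*$. Then $\E(X^*-X_i)=O(\alpha)$, and the Cauchy--Schwarz inequality gives
$$\E\big((X^*)^2-X_i^2\big)\le2\E\big(X^*(X^*-X_i)\big)\le2\sqrt{\E(X^*)^3\cdot\E(X^*-X_i)}=o(\chi^2).\qedhere$$
\end{proof}

Call step $i$ {\em regular} if $A_i$ is spread and $i\le|A_i|\le i+\sqrt\alpha\,\delta N$. We claim that w.h.p.\ all steps $i\le T\delta N$ are regular. The $\xi_i$ are dominated by independent copies of $(X^*-1)/\chi$, which have mean $O(\delta)$ and variance $O(1)$. By Kolmogorov's inequality,
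$$\max_{j\le i\le T\delta N}(Y_i-Y_j)=O_P(\delta^2N+\sqrt{\delta N})=O_P(\delta^2N).$$
By \eqref{eq:blob} and \eqref{eq:queue}, the maximum of $|\Lv|$ over these steps is $O_P(\chi\delta^2N)=O_P(\alpha\delta N)$. The claim follows from this and Lemma \ref{l:spread}.

When we study the walk up to time $T\delta N$, we may therefore replace $\xi_i$ at every irregular step by an independent normal variable with variance $m$ and mean
$$\mu_i=\epsilon-mi/N.$$
W.h.p.\ this changes nothing. The {\em modified walk} satisfies \eqref{eq:mom}. By Lemma \ref{l:step}, it also satisfies, for all $i\le T\delta N$, all histories, and all $\theta=O(\delta)$,
\begin{gather}
\E(\xi_i\mid\F_i)=\mu_i+o(\delta),\qquad\E(\xi_i^2\mid\F_i)=m+o(1),\label{eq:walk}\\
\ln\E(e^{\theta\xi_i}\mid\F_i)=\theta\mu_i+m\theta^2/2+o(\delta^2).\label{eq:mgf}
\end{gather}
To get \eqref{eq:mgf}, expand the exponential. By \eqref{eq:mom}, the terms of degree at least $3$ add up to $O(\delta^3\chi)=O(\alpha\delta^2)$.

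\subsection{Subcritical phase}
The two lemmas below will be used on both sides of the window. We assume $\Lambda:=|\epsilon|^3N\to\infty$, so that $\delta=|\epsilon|$, and we put
$$k_*=2m\delta^{-2}\ln\Lambda.$$

\begin{lemma}\label{l:upper}
Condition on a history of the search that ends with $\Lv=\emptyset$ and $\D=A$. Suppose $A$ is spread and $\epsilon-m|A|/N=-(1+o(1))\delta$. Then w.h.p.\ every component outside $A$ has size at most $(1+o(1))k_*$.
\end{lemma}
\begin{proof}
Fix $y\notin A$ and continue the (unmodified) search with $y$ as the next root. Let $S$ be the size of its component in $H_t$, and put $\theta=\delta/m$. By \eqref{eq:mom} and \eqref{eq:drift}, all later steps satisfy $\E(e^{\theta\xi_i}\mid\F_i)\le e^{-\kappa}$ for some $\kappa=(1-o(1))\delta^2/(2m)$.

Let $V_j=e^{\theta|\Lv|/\chi}-1$, evaluated after $\min\{j,S\}$ steps in this component. Then $V_j\ge0$, and $V_j=0$ for $j\ge S$. We have $\E V_0\le\psi(\theta/\chi)\le2\theta$ by Lemma \ref{l:mom}, and
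$$\E V_{j+1}\le e^{-\kappa}\E V_j-(1-e^{-\kappa})\Pr(S>j).$$
It follows that $(1-e^{-\kappa})\sum_{j\ge k}\Pr(S>j)\le\E V_k\le2\theta e^{-\kappa k}$. By Markov's inequality, $\Pr(S\ge k+\delta^{-2})=O(\delta e^{-\kappa k})$. So the expected number of components outside $A$ of size at least $k+\delta^{-2}$ is at most $N\delta^2\cdot O(\delta e^{-\kappa k})=O(\Lambda e^{-\kappa k})$. For any constant $\eta>0$, this tends to $0$ when $k=\lceil(1+\eta)k_*\rceil$. As $\delta^{-2}=o(k_*)$, we are done.
\end{proof}

\begin{lemma}\label{l:lower}
Fix $0<\eta<1/11$, and let $\cal I$ be the interval of steps $i$ with $-(1+2\eta)\delta\le\mu_i\le-(1+\eta)\delta$. For any constant $J$, w.h.p.\ $\cal I$ contains $J$ disjoint intervals of length at least $(1-12\eta)k_*$ in which no component ends.
\end{lemma}
\begin{proof}
For either sign of $\epsilon$, the interval $\cal I$ lies in $[1,3\delta N]$ and has length about $\eta\delta N/m$. We use the modified walk. Cut $\cal I$ into $\Theta(\Lambda/\ln\Lambda)$ blocks of $k=\lfloor(1-11\eta)k_*\rfloor$ steps. Call the block following step $i_0$ {\em good} if
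$$0<Y_{i_0+j}-Y_{i_0}\le3\eta\delta k\quad\mbox{for all }\eta k\le j\le k.$$
In a good block none of these times is a new minimum, so no component ends at them.

Condition on the past of a block. Put $\theta=(1+3\eta)\delta/m$, and change the measure by the density $\prod_ie^{\theta\xi_i}/\E(e^{\theta\xi_i}\mid\F_i)$, where $i$ runs over the block. By \eqref{eq:mom} and \eqref{eq:walk}, under the new measure $\xi_i$ has conditional variance $O(1)$ and conditional mean $\mu_i+m\theta+o(\delta)$. Here $\eta\delta\le\mu_i+m\theta\le2\eta\delta$. Since $\sqrt k=o(\delta k)$, Doob's inequality shows that the block is good with new probability at least $1/2$. By \eqref{eq:mgf}, its original probability of being good is at least
$$\frac12\exp\Big(-k\Big(3\eta\theta\delta+(1+2\eta)\theta\delta-\frac{m\theta^2}2+o(\delta^2)\Big)\Big)=\Lambda^{-(1-11\eta)(1+3\eta)(1+7\eta)+o(1)}.$$
This exceeds $\Lambda^{\eta-1}$ for large $n$. So the number of good blocks dominates a binomial variable whose mean tends to infinity.
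\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (part 1)]
Lemma \ref{l:upper} with $A=\emptyset$ gives $L_1\le(1+o(1))k_*$ w.h.p. Each interval from Lemma \ref{l:lower} is spent in a single component. For small $\eta$, the bound on $L_1$ forces these components to be distinct. Thus $L_j\ge(1-12\eta)k_*$ w.h.p., and $\eta$ is arbitrary.
\end{proof}

\subsection{Critical phase}
We use the following statement, which combines Lemmas 7 and 8 and Proposition 15 of \cite{Al}.

\begin{theorem}[Aldous \cite{Al}]\label{t:aldous}
For each $n$, let finitely many positive random masses be listed in size-biased order, with partial sums $0=u_0<u_1<\cdots$ and total mass tending to infinity. Let $f_n$ be random continuous functions that converge in distribution to $W^\lambda$, uniformly on bounded intervals. Suppose that $f_n(u_k)=\min_{u\le u_k}f_n(u)$ for all $k$, and that $\max_k(f_n(u_k)-f_n(u_{k+1}))\to0$ in probability. Then the masses, in decreasing order, converge in distribution in $\ell^2$ to $(\gamma_1(\lambda),\gamma_2(\lambda),\ldots)$.
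\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} (part 2)]
Here $\delta=\Theta(N^{-1/3})$. Interpolate $Y$ linearly and set
$$f_n(u)=(mN)^{-1/3}\,Y_{um^{-1/3}N^{2/3}}.$$
Consider the increments of $f_n$ up to time $u$, for the modified walk. By \eqref{eq:walk}, their conditional means add up to $\lambda u-u^2/2+o(1)$, and their conditional variances add up to $u+o(1)$, uniformly for bounded $u$. By \eqref{eq:mom}, their third absolute moments add up to $O(\chi N^{-1/3})=o(1)$. The functional central limit theorem for martingales shows that $f_n$ converges to $W^\lambda$ on bounded intervals. The same then holds for the original walk.

Take as masses the component sizes multiplied by $m^{1/3}N^{-2/3}$. By \eqref{eq:queue}, each component ends at a new minimum, and $f_n$ drops by $R\chi^{-1}(mN)^{-1/3}$ from one end to the next. By \eqref{eq:blob}, w.h.p.\ all these drops are $o(1)$. Now apply Theorem \ref{t:aldous}.
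\end{proof}

\subsection{Supercritical phase}
\begin{proof}[Proof of Theorem \ref{main} (part 3)]
Here $\delta=\epsilon$ and $\sqrt{\epsilon N}=o(\epsilon^2N)$. By \eqref{eq:walk} and Doob's inequality, w.h.p.
\begin{equation}\label{eq:parabola}
Y_i=\epsilon i-\frac{mi^2}{2N}+o(\epsilon^2N)\quad\mbox{for all }i\le3\epsilon N.
\end{equation}
Put $\theta=\epsilon/(2m)$ and $k_0=\lceil\epsilon^{-2}\sqrt{\ln\Lambda}\rceil$. By \eqref{eq:mgf}, $\exp(-\theta Y_i+\epsilon^2i/(5m))$ is a supermartingale for the modified walk while $i\le\epsilon N/(4m)$. So the probability that $Y_i\le0$ for some $i$ with $k_0\le i\le\epsilon N/(4m)$ is at most $e^{-\epsilon^2k_0/(5m)}=o(1)$. Together with \eqref{eq:parabola}, this shows that w.h.p.\ $Y_i>0$ for $k_0\le i\le(2-o(1))\epsilon N/m$. No component ends in this range.

The component under exploration at step $k_0$ was started after some step $i_0<k_0=o(\epsilon N)$. By \eqref{eq:blob}, \eqref{eq:queue}, and \eqref{eq:parabola}, as long as it lasts we have
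$$|\Lv|=\chi\Big(\epsilon i-\frac{mi^2}{2N}+o(\epsilon^2N)\Big).$$
Since $|\Lv|\ge0$, it ends at a step $i_1=(2+o(1))\epsilon N/m$. Its size is $i_1-i_0=(2+o(1))\epsilon N/m$.

The earlier components have size less than $k_0=o(k_*)$. The step $i_1$ is a stopping time. After it, $A=\D$ is w.h.p.\ spread by Lemma \ref{l:spread}, and $\epsilon-m|A|/N=-(1+o(1))\epsilon$. By Lemma \ref{l:upper}, w.h.p.\ all later components have size at most $(1+o(1))k_*$, which is $o(\epsilon N)$. Finally, the interval $\cal I$ of Lemma \ref{l:lower} starts at $(2+\eta)\epsilon N/m>i_1$. As in part 1, it supplies any fixed number of further components of size at least $(1-12\eta)k_*$.
\end{proof}

\section{The explicit formula for the shift of the threshold}
In this section we prove Theorem \ref{shift}. A shift of the same order was computed for Hamming graphs by Federico, van der Hofstad, den Hollander, and Hulshof \cite{FHHH}. Equation \eqref{eq:tc} with $t=0$ gives $mDp_c=1+O(1/n)+o(N^{-1/3})$, which settles the case $s\le2$.

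Let $s\ge3$ and $b=r-s$, and note that $m\ge sb$. By \eqref{eq:tc}, it is enough to expand $\chi$ well below the threshold. Fix $c\in(\frac12,1)$ and let $p=c/(mD)$. The constants in $O(1-c)$ below do not depend on $c$, and $o(1)$ refers to $n\to\infty$ with $c$ fixed.

A {\em chain} of length $j\ge1$ is a sequence $y,F_1,\ldots,F_j,v$, where $y$ and $v$ are stops and the $F_i$ are $r$-sets, in which two terms share at least $s$ vertices if and only if they are consecutive. We also allow the chain of length $0$, with $v=y$. Fix $y$, and let $I(v)$ be the number of chains from $y$ to $v$ whose $r$-sets are all open. A shortest path gives a chain, so
\begin{equation}\label{eq:chains}
\chi=\sum_v\E I(v)-\sum_v\E(I(v)-1)_+.
\end{equation}
Suppose that $r$-sets are added one by one, starting from $y$, and that each is attached at a stop already present. Each has $b$ vertices outside that stop, and we call such a vertex a {\em repeat} if it has appeared before. If $j$ $r$-sets cover $k$ vertices, then the number of repeats is $s+jb-k$, whatever the order and the starting stop.

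\begin{lemma}\label{l:first}
Let $a_1=b^2-\frac{b^2(m-s)^2}{(s+1)m^2}+\frac{sb^3}{m-b}$. Then
$$\sum_v\E I(v)=\frac1{1-c}-\frac{a_1+O(1-c)+o(1)}{n(1-c)^2}.$$
\end{lemma}
\begin{proof}
A {\em walk} is a sequence $y=x_0,F_1,x_1,\ldots,F_j,x_j$ in which $x_{i-1}$ and $x_i$ are distinct stops of $F_i$. There are $(mD)^j$ walks, and every chain comes from at least one. So lengths $j>\ln^2n$ contribute $o(1/n)$. For $j\le\ln^2n$, choose a walk uniformly at random. It has two or more repeats with probability $O(j^4/n^2)$. If it has no repeat, then it gives a chain that comes from no other walk.

Suppose the only repeat is a vertex $u$ of $F_k$, and the last earlier $r$-set containing $u$ is $F_i$. Then $u\in F_i\setminus x_i$. For given $i<k$, this has probability $b^2/n+O(j^2/n^2)$. There are two cases.

If $k=i+1$, then $V=F_i\cap F_{i+1}$ has $s+1$ vertices. The walk gives a chain if and only if neither $x_{i-1}$ nor $x_{i+1}$ lies in $V$. This has probability $(m-s)^2/m^2$. Such a chain comes from $s+1$ walks, one for each choice of $x_i\subset V$.

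If $k\ge i+2$, then $F_i\cap F_k=(x_i\cap\cdots\cap x_{k-1})\cup\{u\}$. Any other intersection affected by the repeat is contained in this one. So the walk fails to give a chain if and only if $x_i,\ldots,x_{k-1}$ have $s-1$ vertices in common. This has probability $s(b/m)^{k-i-1}$. Otherwise it gives a chain that comes from no other walk.

We sum over $i$ and $k$, using $\sum_{h\ge1}s(b/m)^h=sb/(m-b)$. The number of chains of length $j$ is
$$(mD)^j\Big(1-\frac{ja_1+O(1)}n+O\Big(\frac{j^4}{n^2}\Big)\Big).$$
Now multiply by $p^j$ and sum over $j$.
\end{proof}

\begin{lemma}\label{l:second}
Let $a_2=\frac{sb^4}{2(m-b)^2}+\frac{sb^3}{m(m-b)}+\frac{sb^2}{2m^2}\one_{b\ge2}$. Then
$$\sum_v\E(I(v)-1)_+=\frac{a_2+O(1-c)+o(1)}{n(1-c)^2}.$$
\end{lemma}
\begin{proof}
The left side is the expected sum of $1-1/I(v)$ over all open chains from $y$, where $v$ is the end of the chain. Again chains longer than $\ln^2n$ are negligible. Condition on a shorter chain being open, and reveal the rest of its component. This search is dominated by $O(\ln^2n)$ subcritical branching processes, so with probability $1-O(n^{-2})$ it finds at most $\ln^3n$ edges. It creates at least one repeat with probability at most $n^{-1+o(1)}$, and at least two with probability at most $n^{-2+o(1)}$. The same bounds hold for the proportion of walks with such repeats. Hence components with two or more repeats contribute $o(1/n)$. In a component without repeats, $I(v)\le1$ for all $v$.

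Suppose there is exactly one repeat $u$, in an edge $F$ attached at the stop $x$. The edges found before $F$ form a tree, in which the edges containing any given vertex form a subtree. Apart from $x$, the old stops in $F$ have the form $U\cup\{u\}$ with $U\subset x$ and $|U|=s-1$. If there is no such stop, then again $I(v)\le1$ for all $v$. Otherwise we have one of two structures.
\begin{itemize}
\item If there are at least two such stops, then any two vertices of $V=x\cup\{u\}$ lie in a common old edge. By the Helly property of subtrees, $V$ lies in an old edge $F'$. We call $\{F,F'\}$ a {\em $2$-cycle}. This requires $b\ge2$.
\item If there is exactly one, then $F$ closes an {\em $\ell$-cycle} with $\ell\ge3$. This consists of $\ell$ edges containing $U$, in which cyclically consecutive edges share exactly one stop (a {\em junction}) and all other pairs meet in $U$.
\end{itemize}
The cycle uses up the only repeat, so the rest of the component hangs from it in trees. Thus $I(v)\le2$. Equality holds exactly when $y$ and $v$ are joined by chains in these trees to stops $z$ and $z'$ of the cycle, and the cycle contains two chains from $z$ to $z'$.

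We count the ordered pairs $(z,z')$ with this property. In a $2$-cycle they are the $s(s+1)$ pairs of distinct stops in $V$. For $\ell\ge3$, each edge has $m-1$ stops that are not junctions. The pair consists of two distinct junctions, or of a junction and a non-junction in an edge not containing that junction, or of two non-junctions in distinct non-consecutive edges. The number of pairs is
$$\ell(\ell-1)+2\ell(\ell-2)(m-1)+\ell(\ell-3)(m-1)^2=\ell\big((\ell-3)m^2+2m\big).$$

The expected number of edges containing a given $(s+1)$-set is $(1+O(1/n))\frac{cb}{mn}$. So the expected numbers of $2$-cycles (for $b\ge2$) and of $\ell$-cycles are asymptotic to
$$\frac12\binom n{s+1}\Big(\frac{cb}{mn}\Big)^2\quad\mbox{and}\quad\frac1{2\ell}\binom n{s-1}\Big(\frac{cb}m\Big)^\ell.$$
Each of the two attached chains contributes a factor $(1+o(1))/(1-c)$. Given the cycle and these chains, there is no further repeat with probability $1-o(1)$. All the sums converge geometrically. Dividing by the number $N$ of choices for $y$, we get
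$$\sum_v\E(I(v)-1)_+=\frac{1+o(1)}{n(1-c)^2}\Big(\frac{sb^2c^2}{2m^2}\one_{b\ge2}+\frac s2\sum_{\ell\ge3}\Big(\frac{cb}m\Big)^\ell\big((\ell-3)m^2+2m\big)\Big).$$
The expression in the large parentheses equals $a_2$ at $c=1$. Since $b/m\le1/3$, it is $a_2+O(1-c)$ in general.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shift}]
Only $s\ge3$ remains. Note that $a=a_1+a_2$. By \eqref{eq:chains} and Lemmas \ref{l:first} and \ref{l:second},
$$\frac1\chi=1-c+\frac{a+O(1-c)+o(1)}n.$$
Since $N^{-1/3}=O(1/n)$ and $dt/dp=(1+O(1/n))mD$, equation \eqref{eq:tc} gives $mDp_c-c=(1+O(1/n))/\chi+o(1/n)$. Therefore
$$n(mDp_c-1)=a+O(1-c)+o(1).$$
The left side does not depend on $c$. Letting $n\to\infty$ and then $c\to1$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} M.~Aizenman and C.~M.~Newman, Tree graph inequalities and critical behavior in percolation models, {\em J. Stat. Phys.} {\bf 36} (1984), 107--143.
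\bibitem{Al} D.~Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent, {\em Ann. Probab.} {\bf 25} (1997), 812--854.
\bibitem{BK} J.~van den Berg and H.~Kesten, Inequalities with applications to percolation and reliability, {\em J. Appl. Probab.} {\bf 22} (1985), 556--569.
\bibitem{BBSW} S.~Bhamidi, N.~Broutin, S.~Sen, and X.~Wang, Scaling limits of random graph models at criticality: Universality and the basin of attraction of the Erd\H{o}s--R\'enyi random graph, arXiv:1411.3417.
\bibitem{BBN} A.~Blanc-Renaudie, N.~Broutin, and A.~Nachmias, The scaling limit of critical hypercube percolation, arXiv:2401.16365.
\bibitem{Bo} B.~Bollob\'as, The evolution of random graphs, {\em Trans. Amer. Math. Soc.} {\bf 286} (1984), 257--274.
\bibitem{BR} B.~Bollob\'as and O.~Riordan, Asymptotic normality of the size of the giant component in a random hypergraph, {\em Random Structures Algorithms} {\bf 41} (2012), 441--450.
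\bibitem{BCHSS} C.~Borgs, J.~T.~Chayes, R.~van der Hofstad, G.~Slade, and J.~Spencer, Random subgraphs of finite graphs: I. The scaling window under the triangle condition, {\em Random Structures Algorithms} {\bf 27} (2005), 137--184.
\bibitem{CFDK} O.~Cooley, W.~Fang, N.~Del Giudice, and M.~Kang, Subcritical random hypergraphs, high-order components, and hypertrees, arXiv:1810.08107.
\bibitem{CKK1} O.~Cooley, M.~Kang, and C.~Koch, The size of the giant high-order component in random hypergraphs, {\em Random Structures Algorithms} {\bf 53} (2018), 238--288.
\bibitem{CKK2} O.~Cooley, M.~Kang, and C.~Koch, The size of the giant component in random hypergraphs: a short proof, {\em Electron. J. Combin.} {\bf 26}(3) (2019), P3.6; arXiv:1803.02809.
\bibitem{CKP} O.~Cooley, M.~Kang, and Y.~Person, Largest components in random hypergraphs, {\em Combin. Probab. Comput.} {\bf 27} (2018), 741--762.
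\bibitem{DK} S.~Dhara and T.~Kang, Giants through higher-order paths in random simplicial complexes, arXiv:2605.03151.
\bibitem{DN} R.~Durrett and B.~Nguyen, Thermodynamic inequalities for percolation, {\em Comm. Math. Phys.} {\bf 99} (1985), 253--269.
\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, On the evolution of random graphs, {\em Publ. Math. Inst. Hungar. Acad. Sci.} {\bf 5} (1960), 17--61.
\bibitem{FHHH} L.~Federico, R.~van der Hofstad, F.~den Hollander, and T.~Hulshof, Expansion of percolation critical points for Hamming graphs, arXiv:1701.02099.
\bibitem{HN} R.~van der Hofstad and A.~Nachmias, Hypercube percolation, {\em J. Eur. Math. Soc.} {\bf 19} (2017), 725--814.
\bibitem{KL} M.~Karo\'nski and T.~{\L}uczak, The phase transition in a random hypergraph, {\em J. Comput. Appl. Math.} {\bf 142} (2002), 125--135.
\bibitem{LP} L.~Lu and X.~Peng, High-order phase transition in random hypergraphs, arXiv:1409.1174.
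\bibitem{Lu} T.~{\L}uczak, Component behavior near the critical point of the random graph process, {\em Random Structures Algorithms} {\bf 1} (1990), 287--310.
\bibitem{NP} A.~Nachmias and Y.~Peres, Component sizes of the random graph outside the scaling window, {\em ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 3} (2007), 133--142.
\bibitem{SS} J.~Schmidt-Pruzan and E.~Shamir, Component structure in the evolution of random hypergraphs, {\em Combinatorica} {\bf 5} (1985), 81--94.
\end{thebibliography}

\end{document}
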